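\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{exam}[lemma]{\normalfont\scshape Example}
\newtheorem{rem}[lemma]{\normalfont\scshape Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\bm X}
\newcommand{\Y}{\bm Y}
\newcommand{\M}{\bm M}
\newcommand{\W}{\bm W}
\newcommand{\bR}{\bm R}
\newcommand{\eps}{\varepsilon}
\newcommand{\toD}{\to_{\mathcal D}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks[4]

\begin{document}

\title{On the limit laws of multivariate and functional records}
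\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A member of an iid sequence of random vectors is a \emph{simple record} if at least one of its components exceeds all earlier values of that component. On the real line, Resnick proved in 1973 that the linearly standardized $k$-th record can only have a normal, a lognormal or a reflected lognormal limit. Dombry, Falk and Zott posed the multivariate question as an open problem. We determine all limit laws with non-degenerate margins, in every dimension, assuming nothing but continuity of the underlying distribution function. Each of them is built from a single normal variable and an independent nonnegative vector that vanishes on a uniformly chosen block of a random partition, and every law of this form occurs. The proof rests on an approximation of the $k$-th record in total variation and on a rigidity property of Gaussian mixtures. The approximation, a central limit theorem for the number of simple records and the representation of the limits also hold for stochastic processes in the max-domain of attraction of a max-stable process.
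\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Preliminaries}

Throughout, $\X,\X_1,\X_2,\dotsc$ are independent and identically distributed (iid) processes with paths in $C(S)$, where $S$ is a compact metric space. The marginal distribution functions (df) $F_s(x)=P(X(s)\le x)$ are assumed to be continuous. The choice $S=\{1,\dotsc,d\}$ gives random vectors (rv) in $\R^d$ with a continuous df. Maxima, inequalities and arithmetic operations are taken pointwise. We write $\toD$ for convergence in distribution and $\dTV$ for the total variation distance of distributions. The letter $\zeta$ is reserved for a standard normal variable, with density $\varphi$ and df $\Phi$, and we put
\[
\psi_\gamma(t):=\frac{e^{\gamma t}-1}{\gamma},\quad\gamma\ne0,\qquad\psi_0(t):=t.
\]

Two classical theorems describe records on the real line. By \citet{ren62}, the number of records among $n$ observations is asymptotically normal. By \citet{res73}, the non-degenerate limits of the linearly standardized $k$-th record are exactly the distributions of
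\begin{equation}\label{eq:resnick}
\mu+\beta\psi_\gamma(\zeta),\qquad\mu,\gamma\in\R,\ \beta>0.
\end{equation}
The latter result is to records what the Fisher--Tippett--Gnedenko theorem is to maxima.

We will occasionally refer to max-domains of attraction. For the copula process $\bm U:=(F_s(X(s)))_{s\in S}$, the notation $\bm U\in\mathcal D(\bm\eta)$ means that $\bm U$ has continuous paths and $n(\max_{i\le n}\bm U_i-1)\toD\bm\eta$ in $C(S)$. The max-stable limit then satisfies $P(\bm\eta\le f)=\exp(-\|f\|_D)$ for continuous $f\le0$. Here $\|f\|_D=E(\sup_s|f(s)|Z(s))$ is a \emph{$D$-norm}, whose \emph{generator} $\bm Z\ge0$ has $E(Z(s))=1$; see \citet{dfz15}.

\subsection*{Outline and terminology}

Put $\M_n:=\max_{i\le n}\X_i$. Following \citet{dfz15}, $\X_n$ is called a \emph{simple record} if $n=1$ or $\X_n\not\le\M_{n-1}$. We often just say record. Let $I_n$ be the indicator of this event, and let
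\[
\pi_n:=E(I_n),\qquad K_n:=I_1+\dots+I_n,\qquad m_n:=E(K_n).
\]
The $k$-th record occurs at time $N(k):=\min\{n:K_n=k\}$ and has the value $\bR_k:=\X_{N(k)}$. Looking at one component shows $\pi_n\ge1/n$. Our standing assumption is that, for some $\kappa<\infty$,
\begin{equation}\label{eq:A}
n\pi_n\le\kappa,\qquad n\in\N.
\end{equation}
In $\R^d$ this always holds, with $\kappa=d$. In $C(S)$ it holds whenever $\bm U\in\mathcal D(\bm\eta)$, see Lemma \ref{lem:moments}.

Much of the multivariate literature treats other notions of record. Records in all components simultaneously are studied by \citet{gr89,gr95} and \citet{fkp18}. Central limit theorems for record counts under product distributions and on the simplex can be found in \citet{gne07} and \citet{ht10}, and \citet{bh20} obtain limit laws after ordering the observations by a norm. For simple records of rv in a max-domain of attraction, \citet{dfz15} compute the limit of $n\pi_n$ and the limiting df of $\X_n$ given $I_n=1$. \citet{dz18} relate record probabilities to hitting scenarios. These results on simple records concern a deterministic index $n$. The limit distribution of the linearly standardized $\bR_k$ is the open problem with which \citet{dfz15} conclude.

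We solve this problem in Theorem \ref{thm:main}. The limits with non-degenerate margins of $(\bR_k-\bm b_k)/\bm a_k$ in $\R^d$ are exactly the rv with non-degenerate margins of the form
\begin{equation}\label{eq:form}
\Y=\bm\mu+\bm\beta\,\psi_{\bm\gamma}(\zeta)-e^{\bm\gamma\zeta}\,\W,\qquad\bm\beta\ge\bm0,\ \W\ge\bm0,
\end{equation}
where $\bm\mu,\bm\beta,\bm\gamma$ are deterministic, and $\W$ is independent of $\zeta$ and vanishes on a uniformly chosen block of a random partition of $\{1,\dotsc,d\}$. For $d=1$ this forces $W=0$, and \eqref{eq:resnick} is recovered. No condition is imposed on the copula.

The univariate proof uses that records are a monotone function of sums of iid exponential variables. Simple records have no such representation, and $\bR_k$ is not even monotone in $k$. Instead, Section \ref{sec:number} shows that $K_n$ is asymptotically normal and that its distribution hardly changes under a unit shift. In Section \ref{sec:kth} we deduce that $\bR_k$ is close in total variation to a Gaussian mixture of records at deterministic times. Section \ref{sec:functional} derives \eqref{eq:form} in $C(S)$. Section \ref{sec:multi} identifies the possible $\W$ in $\R^d$, constructs a distribution for each limit law, and treats examples.

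\section{The number of simple records}\label{sec:number}

Let $\Lambda_n:=P(\X\not\le\M_n\mid\M_n)$, so that $E(\Lambda_n)=\pi_{n+1}$. The letter $C$ denotes constants that may change from line to line. The first lemma does not presuppose \eqref{eq:A}.

\begin{lemma}\label{lem:moments}
Condition \eqref{eq:A} holds iff $(n\Lambda_n)_{n\in\N}$ is tight, and then $\sup_nE((n\Lambda_n)^p)<\infty$ for every $p>0$. This is the case if $\bm U\in\mathcal D(\bm\eta)$.
\end{lemma}

\begin{proof}
Markov's inequality shows that \eqref{eq:A} implies tightness. Conversely, choose $C\ge1$ with $P(n\Lambda_n>C)\le1/2$ for all $n$. For $r\le n$, form $r$ disjoint subsamples of size $\lfloor n/r\rfloor\ge n/(2r)$. As $\Lambda_n$ is at most its analogue for each subsample,
\[
P(n\Lambda_n>2Cr)\le2^{-r}.
\]
For $r>n$ this is trivial. Hence all moments are bounded.

If $\bm U\in\mathcal D(\bm\eta)$, we may replace $\X$ by $\bm U$, which almost surely has the same records. Then $n\sup_s(1-M_n(s))$ is tight, and $nP(\bm U\not\le1-y/n)\to y\|1\|_D$ for each $y>0$. So $n\Lambda_n$ is tight.
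\end{proof}

Call $\X_i$ \emph{extremal} among $\X_1,\dotsc,\X_n$ if $\X_i\not\le\max_{j\le n,\,j\ne i}\X_j$. By symmetry, this has probability $\pi_n$. Put $\M_{l,n}:=\max_{l<i\le n}\X_i$.

\begin{lemma}\label{lem:forget}
Almost surely, $\M_n$ is the maximum of the extremal observations. Consequently, $P(\M_{l,n}\ne\M_n)\le\kappa l/n$ for $l<n$.
\end{lemma}

\begin{proof}
At each point of a countable dense subset of $S$, the maximum is almost surely attained by exactly one observation, and this one is extremal. The first claim follows by continuity. If $\M_{l,n}\ne\M_n$, then one of $\X_1,\dotsc,\X_l$ is extremal.
\end{proof}

\begin{prop}\label{prop:count}
As $n\to\infty$, the following assertions hold.
\begin{enumerate}[(i)]
\item $\dTV\big((K_n,\M_n),(K_n+1,\M_n)\big)=O\big((\log n)^{-1/2}\big)$.
\item $\Var(K_n)\asymp\log n$, and $\Var(K_n-K_l)\le C(1+\log(n/l))$ for all $1\le l\le n$.
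\item $(K_n-m_n)/\sqrt{\Var(K_n)}\toD\zeta$.
\end{enumerate}
\end{prop}

Part (iii) extends R\'enyi's theorem to every continuous df on $\R^d$. Part (i) will allow us to pass from deterministic times to record times.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Put $r_0:=\lceil6\kappa\rceil$, $\varrho:=6r_0$ and $r_1:=\lceil6\kappa\varrho\rceil$. The $i$-th \emph{epoch}, $i\ge1$, consists of the indices in $(\varrho^{i-1},\varrho^i]$. An observation $\X_l$ of this epoch is a \emph{candidate} if $\X_l\not\le\M_{\varrho^{i-1}}$. Given the past, the number $\chi_i$ of candidates is binomial with success probability $\Lambda_{\varrho^{i-1}}$. By Lemma \ref{lem:moments}, each moment of $\chi_i$ is bounded in $i$.

Let $\xi_i\in[0,\chi_i]$ be a function of $\M_{\varrho^{i-1}}$ and the observations of epoch $i$, for example the number of records in this epoch or in a part of it. For $r\ge1$, let $\xi_i^{(r)}$ be the same quantity computed after deleting all observations with index at most $\varrho^{i-1-r}$. These variables have uniformly bounded moments for the same reason, and for fixed $r$ they are $r$-dependent. Lemma \ref{lem:forget} gives $P(\xi_i\ne\xi_i^{(r)})\le\kappa\varrho^{-r}$. Since $\xi_i^{(r)}$ is independent of $\xi_{i-r-1}$, the Cauchy--Schwarz inequality yields
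\begin{equation}\label{eq:cov}
\|\xi_i-\xi_i^{(r)}\|_2\le C\varrho^{-r/4},\qquad|\Cov(\xi_i,\xi_j)|\le C\varrho^{-|i-j|/4}.
\end{equation}
This proves the upper bounds in (ii).

We turn to (i). Let $\alpha_i$ be the number of observations of epoch $i$ that are extremal among $\X_1,\dotsc,\X_{\varrho^i}$, and call the epoch \emph{good} if $\alpha_i<\chi_i\le r_1$. From $E(\alpha_i)\le\kappa$ and $E(\chi_i)\le\kappa\varrho$ we get $P(\alpha_i\ge r_0)\le1/6$ and $P(\chi_i>r_1)\le1/6$. Fix $s\in S$. If the $r_0$ largest values among $X_1(s),\dotsc,X_{\varrho^i}(s)$ all belong to epoch $i$, then $\chi_i\ge r_0$. Hence $P(\chi_i<r_0)\le r_0/\varrho=1/6$, and each epoch is good with probability at least $1/2$. The bound \eqref{eq:cov} applies to the indicators of these events. By Chebyshev's inequality, at least $\ell/4$ of the first $\ell$ epochs are good with probability $1-O(1/\ell)$.

Now shuffle the epochs internally by independent uniform permutations. This changes neither the distribution of the sequence nor the maxima $\M_{\varrho^i}$. Condition on the unshuffled sequence. The record counts of the shuffled epochs are then independent, and each depends only on the relative order of the candidates. Consider a good epoch. Its extremal observations are records in every order, and by Lemma \ref{lem:forget} no record occurs in the epoch after the last of them. So there are exactly $\alpha_i$ records if the extremal observations come first, and exactly $\alpha_i+1$ if they come directly after one other candidate, placed first. Both values thus have probability at least $1/r_1!$.

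We extract a Bernoulli part as in \citet{mcd79}. With probability $p:=2/r_1!$, the count of a good epoch is $\alpha_i$ plus a fair coin, and otherwise it is drawn from a remainder distribution. If $g$ of the first $\ell$ epochs are good, the number $J$ of coins is binomial with parameters $g$ and $p$. The total variation distance between a sum of $J$ fair coins and its unit shift equals its largest atom, which is at most $(J+1)^{-1/2}$. Moreover, $E((J+1)^{-1/2})\le(p(g+1))^{-1/2}$. This proves (i) for $n=\varrho^\ell$. The general case follows, because $(K_n-K_l,\M_n)$ is a function of $\M_l$ and $\X_{l+1},\dotsc,\X_n$.

By (i), $P(K_n=j)=P(K_n\le j)-P(K_n+1\le j)=O((\log n)^{-1/2})$ uniformly in $j$. Chebyshev's inequality now gives the lower bound in (ii).

For (iii), let $\ell\asymp\log n$ be the number of epochs that meet $[2,n]$, let $\xi_i$ count the records of epoch $i$ up to time $n$, and take $r:=\lceil4\log_\varrho\ell\rceil$. By \eqref{eq:cov}, $\|K_n-\sum_{i\le\ell}\xi_i^{(r)}\|_2=O(1)$. For centered $r$-dependent variables $V_i$ whose sum has variance one, the Kolmogorov distance between the sum and $\zeta$ is at most $75(10r+1)^2\sum_iE|V_i|^3$ \citep[Theorem 2.6]{cs04}. By (ii), this bound is $O(r^2/\sqrt\ell)\to0$ in our case.
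\end{proof}

\section{The distribution of the $k$-th simple record}\label{sec:kth}

Let $\nu_n$ be the distribution of $\X_n$ given $I_n=1$, and put
\[
n(u):=\min\{n\ge1:m_n\ge u\},\quad u\in\R,\qquad\sigma_k^2:=\max\big(1,\Var(K_{n(k)})\big).
\]
Define $N^*(k):=n(k+\sigma_k\zeta)$, and let $\bR_k^*$ have the conditional distribution $\nu_{N^*(k)}$ given $\zeta$.

\begin{theorem}\label{thm:tv}
We have $\sigma_k\asymp\sqrt k$ and
\[
\dTV\big((N(k),\bR_k),(N^*(k),\bR_k^*)\big)\to_{k\to\infty}0.
\]
\end{theorem}

Since the approximation is in total variation, it is preserved by any standardization. In $\R^d$, inclusion-exclusion gives
\[
\pi_n\nu_n(\d\bm x)=\sum_{\emptyset\ne T\subset\{1,\dotsc,d\}}(-1)^{|T|-1}F_T(\bm x_T)^{n-1}\,F(\d\bm x),
\]
where $F$ is the df of $\X$ and $F_T$ that of its components in $T$.

\begin{proof}[Proof of Theorem \ref{thm:tv}]
As $1/n\le\pi_n\le\kappa/n$, we have $\log n(k)\asymp k$, and so $\sigma_k\asymp\sqrt k$. Fix $z>1$ and put
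\[
t_n:=(m_n-k)/\sigma_k,\qquad\mathcal W:=\{n:|t_n|\le z\}.
\]
Then $\sum_{n\in\mathcal W}\pi_n=(2z+o(1))\sigma_k$. For $n\in\mathcal W$ we have $|\log(n/n(k))|=O(\sqrt k)$, so Proposition \ref{prop:count} (ii) implies
\begin{equation}\label{eq:slow}
\sqrt{\Var(K_n)}=\sigma_k+O(k^{1/4})\qquad\text{uniformly in }n\in\mathcal W.
\end{equation}
Since $P(N^*(k)=n)=\Phi(t_n)-\Phi(t_{n-1})$, we also have, uniformly in $n\in\mathcal W$ and in Borel sets $A$,
\begin{equation}\label{eq:target}
P(N^*(k)=n,\bR_k^*\in A)=\frac{\varphi(t_n)}{\sigma_k}P(I_n=1,\X_n\in A)+o\Big(\frac1{n\sigma_k}\Big).
\end{equation}

Let $P_k$ be the distribution of $(N(k),\bR_k)$. We first compare $P_k$ with $P_{k+1}$. For $l=n(k/2)$, Chebyshev's inequality gives $P(K_l\ge k)=O(1/k)$. On $\{K_l<k\}$, the pair $(N(k),\bR_k)$ is a function of $(k-K_l,\M_l,\X_{l+1},\X_{l+2},\dotsc)$, and $(N(k+1),\bR_{k+1})$ is the same function with $k+1-K_l$ as its first argument. Proposition \ref{prop:count} (i) yields $\dTV(P_k,P_{k+1})\le C/\sqrt k$. Fix $\eps>0$ and put $w:=\lceil\eps\sigma_k\rceil$. The average $\bar P_k:=w^{-1}\sum_{j=k+1}^{k+w}P_j$ then satisfies $\dTV(P_k,\bar P_k)\le C\eps+o(1)$, and
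\[
\bar P_k(\{n\}\times A)=w^{-1}P(k<K_n\le k+w,\ I_n=1,\ \X_n\in A).
\]

Next we decouple $K_n$ from $(I_n,\X_n)$. For $n\in\mathcal W$, take now $l:=\lfloor n\exp(-k^{1/4})\rfloor$. Let $I_n'\ge I_n$ be the indicator of $\{\X_n\not\le\M_{l,n-1}\}$. The Cauchy--Schwarz inequality and the results of Section \ref{sec:number} give
\begin{align*}
P(I_n'\ne I_n)&\le\|\Lambda_{n-1-l}\|_2\,P(\M_{l,n-1}\ne\M_{n-1})^{1/2}=o(1/n),\\
P(I_n=1,K_n-K_l>k^{1/3})&\le k^{-1/3}\|\Lambda_{n-1}\|_2\,\|1+K_{n-1}-K_l\|_2=o(1/n).
\end{align*}
The pair $(I_n',\X_n)$ is independent of $K_l$. Up to an error $o(1/n)$, the probability $w\bar P_k(\{n\}\times A)$ therefore lies between
\[
P(k<K_l\le k+w-k^{1/3})\,\pi_n\nu_n(A)\quad\text{and}\quad P(k-k^{1/3}<K_l\le k+w)\,\pi_n\nu_n(A).
\]
We have $m_l=m_n+O(k^{1/4})$. By \eqref{eq:slow} and Proposition \ref{prop:count} (iii), both probabilities involving $K_l$ equal $\Phi(\eps-t_n)-\Phi(-t_n)+o(1)$, uniformly in $n\in\mathcal W$. Thus $\bar P_k(\{n\}\times A)$ differs from \eqref{eq:target} by at most $(\eps+o(1))\pi_n/\sigma_k$. Summing over $\mathcal W$, we find that the upper limit of the distance in the theorem is at most $Cz\eps+P(|\zeta|>z)$, where $C$ depends on neither $z$ nor $\eps$. Let $\eps\downarrow0$ and then $z\to\infty$.
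\end{proof}

\section{The functional limit laws}\label{sec:functional}

\begin{theorem}\label{thm:functional}
Suppose that $(\bR_k-\bm b_k)/\bm a_k\toD\Y$ in $C(S)$, where $\bm a_k>0$ and $\bm b_k$ are in $C(S)$ and $\Y$ has non-degenerate margins. Then $\Y$ is distributed as in \eqref{eq:form}, with $\bm\mu,\bm\beta,\bm\gamma\in C(S)$, $\bm\beta\ge0$, and a continuous process $\W\ge0$ that is independent of $\zeta$ and satisfies $P(W(s)=0)\ge1/\kappa$ for all $s\in S$.
\end{theorem}

In extreme value theory one usually shows that the limits of the ratios of the norming maps form a one-parameter group. Here these limits exist a priori only along subsequences, since the copula may oscillate, and the usual functional equation is not available. The next lemma replaces it. Its first step follows the idea of the theorem of \citet{cra36} on the factors of the normal law.

\begin{lemma}\label{lem:rigid}
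Let $Y$ be a non-degenerate real random variable and $(H_u)_{u\in\R}$ a probability kernel on $\R$. Suppose that $a(t)>0$ and $b(t)$ satisfy $a(0)=1$, $b(0)=0$, and that $a(t)Y+b(t)$ has the distribution
\[
G_t:=\int\varphi(u-t)H_u\,\d u
\]
for each $t\in\R$. Then $a(t)=e^{\gamma t}$ and $b(t)=\delta\psi_\gamma(t)$ for some $\gamma,\delta\in\R$.
\end{lemma}

\begin{proof}
The functions $a,b$ are continuous by the convergence of types theorem. For complex $t$, the integral defines a complex measure $G_t$ with total mass one and total variation at most $\exp((\Im t)^2/2)$. It is an entire function of $t$.

\emph{Step 1: the scale.} Suppose that $g:\R\to\R$ is continuous, $g(0)=0$, and $e^{ig}$ extends to an entire function $f$ with $|f(t)|\le C\exp((\Im t)^2)$. Then $g$ is linear. Indeed, $f(t)\overline{f(\bar t)}=1$ on $\R$ and hence on $\mathbb C$, so $f$ has no zeros. Hadamard's factorization theorem gives $g(t)=c_1t+c_2t^2$, and boundedness of $|f(x+i)|=e^{-c_1-2c_2x}$ for $x\in\R$ forces $c_2=0$. Now
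\[
\iint_{x\ne y}|x-y|^{i\theta}\,G_t(\d x)G_t(\d y)=a(t)^{i\theta}\iint_{x\ne y}|x-y|^{i\theta}\,G_0(\d x)G_0(\d y),\qquad t\in\R,
\]
and the last integral is nonzero for small $\theta>0$. Therefore $a(t)=e^{\gamma t}$. If $\gamma=0$, the same argument applied to $\int e^{i\theta x}G_t(\d x)=e^{i\theta b(t)}E(e^{i\theta Y})$ shows that $b$ is linear, and we are done.

If $\gamma\ne0$, we replace $t$ by $t/\gamma$. From now on $a(t)=e^t$, and $G_t$ has total variation at most $C$ on the strip $|\Im t|\le\pi/2$.

\emph{Step 2: $b$ is entire.} Let $\mathbb H$ be the upper half-plane. The Cauchy transform $f_t(z):=\int(z-x)^{-1}G_t(\d x)$ is holomorphic in $(t,z)\in\mathbb C\times\mathbb H$. No $f_t$ is constant, because $iyf_t(iy)\to1$ as $y\to\infty$. For real $t$,
\begin{equation}\label{eq:cauchy}
f_0(w)=e^tf_t\big(e^tw+b(t)\big),\qquad w\in\mathbb H.
\end{equation}
Equivalently, $f_0(e^{-t}(z-b(t)))=e^tf_t(z)$. Inverting $f_0$ near a point where $f_0'\ne0$ shows that $b$ is smooth. Differentiating \eqref{eq:cauchy} in $t$ gives
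\[
b'(t)-b(t)=-z-\frac{f_t(z)+\partial_tf_t(z)}{\partial_zf_t(z)}
\]
whenever the denominator is nonzero. Given $t_0\in\mathbb C$, choose $z$ with $\partial_zf_{t_0}(z)\ne0$. The right-hand side is then a meromorphic extension of $b'-b$ to $\mathbb C$ that is regular at $t_0$. Such an extension is unique, so $b'-b$ extends to an entire function, and so does $b$.

\emph{Step 3: continuation of $f_0$.} For $|\Im t|\le\pi/2$, the right-hand side of \eqref{eq:cauchy} defines a holomorphic function $g_t(w)$ on the half-plane $\Omega_t:=\{w:\Im(e^tw+b(t))>0\}$, and
\begin{equation}\label{eq:bound}
|g_t(w)|\le\frac{C|e^t|}{\Im(e^tw+b(t))}=\frac{C}{\operatorname{dist}(w,\partial\Omega_t)}.
\end{equation}
We claim that $g_t=f_0$ on $\Omega_t\cap\mathbb H$. Let $\Im t\ge0$. If $\pi/6<\arg w<\pi/3$ and $|w|$ is large, then $w\in\Omega_{t'}$ for all $t'$ near the segment $[0,t]$. The map $t'\mapsto g_{t'}(w)$ is holomorphic there and constant for real $t'$, whence $g_t(w)=f_0(w)$. The identity theorem on the convex set $\Omega_t\cap\mathbb H$ proves the claim. For $\Im t<0$ use $2\pi/3<\arg w<5\pi/6$.

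For real $x$ put $c(x):=-e^{-x}\Im b(x+i\pi/2)$. Since $b(\bar t)=\overline{b(t)}$,
\[
\Omega_{x+i\pi/2}=\{\Re w>c(x)\},\qquad\Omega_{x-i\pi/2}=\{\Re w<c(x)\}.
\]
If $c(x_1)<c(x_2)$, then $g_{x_1+i\pi/2}$ and $g_{x_2-i\pi/2}$ agree on a vertical strip and extend $f_0$ to an entire function. It is bounded by \eqref{eq:bound}, which contradicts Liouville's theorem. So $c(x)$ is a constant $c$.

\emph{Step 4: conclusion.} The entire function $\tilde b(t):=b(t)+ce^t$ is real on $\R$ and on $\R+i\pi/2$. By reflection it has period $i\pi$, so $\tilde b(t)=\sum_{j\in\mathbb Z}c_je^{2jt}$ with real $c_j$. Let $|\Im t|\le\pi/2$. Then $\Im b(t)\le Ce^{\Re t}$: if $i\notin\Omega_t$ this is immediate, and otherwise it follows from \eqref{eq:bound} and $g_t(i)=f_0(i)\ne0$. Using $\bar t$ as well, we get $|\Im\tilde b(t)|\le Ce^{\Re t}$. The Fourier sine coefficients of $y\mapsto\Im\tilde b(x+iy)$ thus satisfy
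\[
|c_je^{2jx}-c_{-j}e^{-2jx}|\le Ce^x,\qquad x\in\R,\ j\ge1.
\]
Letting $x\to\pm\infty$ gives $c_j=c_{-j}=0$. Hence $\tilde b\equiv c$, that is, $b(t)=-c(e^t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
Write $A_k\bm y:=\bm a_k\bm y+\bm b_k$ and $\Y_k:=A_k^{-1}\bR_k^*$. By Theorem \ref{thm:tv}, $\Y_k\toD\Y$. Passing to a subsequence and to a suitable version of $\Y$, we may assume $(\zeta,\Y_k)\toD(\zeta,\Y)$. Let $H_u$ be the distribution of $\Y$ given $\zeta=u$. For bounded continuous $f$,
\[
\int g(u)E(f(\Y_k)\mid\zeta=u)\,\d u\to\int g(u)\Big(\int f\,\d H_u\Big)\d u
\]
holds for continuous $g$ with compact support, and hence for all $g\in L^1(\R)$.

Fix $t\in\R$ and put $k(t):=\lfloor k+t\sigma_k\rfloor$. By \eqref{eq:slow}, the variables $k(t)+\sigma_{k(t)}\zeta$ and $k+\sigma_k(t+\zeta)$ have total variation distance $o(1)$. So Theorem \ref{thm:tv} gives, along our subsequence,
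\[
A_k^{-1}\bR_{k(t)}\toD G_t:=\int\varphi(u-t)H_u\,\d u.
\]
The measure $G_t$ has the same null sets as $G_0$, and hence non-degenerate margins. On the other hand, $A_{k(t)}^{-1}\bR_{k(t)}\toD\Y$. By convergence of types, $A_k^{-1}A_{k(t)}$ converges at each $s\in S$ to an increasing affine map $T_t$, and $T_t\Y$ has the finite-dimensional distributions of $G_t$. Lemma \ref{lem:rigid}, applied at each $s$, shows that
\[
T_t\bm y=e^{\bm\gamma t}\bm y+\bm\delta\psi_{\bm\gamma}(t).
\]
The margins of $G_0$ and $G_1$ are weakly continuous in $s$, so $\bm\gamma$ and $\bm\delta$ are continuous, again by convergence of types. Thus $(T_t)$ is a group acting on $C(S)$, and $T_tG_v=G_{v+t}$. This identity reads
\[
\int\varphi(u-v)\,T_tH_u\,\d u=\int\varphi(u-v)\,H_{u+t}\,\d u,\qquad v\in\R.
\]
Convolution with $\varphi$ is injective on $L^\infty(\R)$. Using a countable measure determining class, we obtain $T_tH_u=H_{u+t}$ for almost all $(u,t)$. By Fubini's theorem, $T_{-u}H_u$ is almost everywhere constant. In other words, $\bm V:=T_{-\zeta}\Y$ is independent of $\zeta$.

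It remains to describe $\bm V$. Fix $s$ and put $q_n:=F_s^{-1}(1-1/n)$. Let $J$ be the indicator of $\{X_n(s)=M_n(s)\}$. Then $P(J=1\mid I_n=1)=1/(n\pi_n)\ge1/\kappa$, and for $n^-\le n\le n^+$,
\begin{equation}\label{eq:top}
\begin{split}
P(X_n(s)>q_{n^+}\mid I_n=1)&\le n/n^+,\\
P(X_n(s)<q_{n^-},J=1\mid I_n=1)&\le(1-1/n^-)^n\le n^-/n.
\end{split}
\end{equation}
Draw this indicator jointly with $\bR_k^*$ and call it $J_k$. Along a further subsequence, $(\zeta,\Y_k,J_k)\toD(\zeta,\Y,J_\infty)$, where $P(J_\infty=1\mid\zeta)\ge1/\kappa$. By Helly's theorem we may also assume that the nondecreasing functions
\[
h_k(u):=\frac{q_{n(k+u\sigma_k)}-b_k(s)}{a_k(s)}
\]
converge to a nondecreasing $h:\R\to[-\infty,\infty]$ at its continuity points. Apply \eqref{eq:top} with $n=n(k+u\sigma_k)$ and $n^\pm=n(k+(u\pm\eps)\sigma_k)$. Both bounds tend to zero by \eqref{eq:A}. So, with probability tending to one, $Y_k(s)\le h_k(\zeta+\eps)$, and $Y_k(s)\ge h_k(\zeta-\eps)$ if $J_k=1$. Letting $k\to\infty$ and $\eps\downarrow0$, we conclude that almost surely $Y(s)\le h(\zeta)$, with equality on $\{J_\infty=1\}$.

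For almost all $u$, the value $h(u)$ is therefore finite and is the upper endpoint of the $s$-margin of $T_u\bm V$. Hence $V(s)$ has a finite upper endpoint $\mu(s)$, and
\begin{equation}\label{eq:atom}
V(s)=\mu(s)\qquad\text{almost surely on }\{J_\infty=1\}.
\end{equation}
Put $\bm\beta:=\bm\gamma\bm\mu+\bm\delta$. Then $T_u\bm\mu=\bm\mu+\bm\beta\psi_{\bm\gamma}(u)$, and $\bm\beta\ge0$ because $h$ is nondecreasing. With $\W:=\bm\mu-\bm V$, the identity $\Y=T_\zeta\bm V$ becomes \eqref{eq:form}.

Finally, $\bm\mu$ is continuous. If $s_i\to s$, then $V(s_i)\le\mu(s_i)$ gives $\mu(s)\le\liminf\mu(s_i)$. Along a subsequence that realizes $\limsup\mu(s_i)$, the equality $V(s_i)=\mu(s_i)$ holds infinitely often with probability at least $1/\kappa$. So $\limsup\mu(s_i)\le\mu(s)$.
\end{proof}

\begin{rem}\upshape
The proof also yields a criterion for attraction to a law $G$ with non-degenerate margins. We have $A_k^{-1}\bR_k\toD G$ iff each subsequence contains a further one along which, for some representation \eqref{eq:form} of $G$ and all $t<t'$,
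\begin{multline*}
\frac1{\sigma_k}\sum_{n:\ t\sigma_k<m_n-k\le t'\sigma_k}P\big(I_n=1,\,A_k^{-1}\X_n\in\cdot\,\big)\\
\to\int_t^{t'}P\big(\bm\mu+\bm\beta\psi_{\bm\gamma}(u)-e^{\bm\gamma u}\W\in\cdot\,\big)\,\d u
\end{multline*}
weakly. Indeed, this relation is a restatement of $(\zeta,\Y_k)\toD(\zeta,\Y)$.
\end{rem}

\section{Limit laws for multivariate observations}\label{sec:multi}

\subsection*{The class of limit laws}

From now on $S=\{1,\dotsc,d\}$ and $\kappa=d$. We call a rv $\W\in[0,\infty)^d$ \emph{admissible} if it can be coupled with a random partition $\Pi$ of $S$ and a random set $B$ such that
\begin{enumerate}[(a)]
\item given $\Pi$, the set $B$ is uniformly distributed on the blocks of $\Pi$;
\item $W(j)=0$ for all $j\in B$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $G$ be a distribution on $\R^d$ with non-degenerate margins. The following are equivalent.
\begin{enumerate}[(i)]
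\item There are a continuous df on $\R^d$ and vectors $\bm a_k>\bm0$, $\bm b_k$ such that the simple records satisfy $(\X_{N(k)}-\bm b_k)/\bm a_k\toD G$.
\item There are $\bm\mu,\bm\gamma\in\R^d$, $\bm\beta\in[0,\infty)^d$ and an admissible rv $\W$, independent of $\zeta$, such that $G$ is the distribution of
\[
\Big(\mu_j+\beta_j\psi_{\gamma_j}(\zeta)-e^{\gamma_j\zeta}W(j)\Big)_{j=1}^d.
\]
\end{enumerate}
\end{theorem}

For $d=2$, admissibility just means that $W(1)W(2)=0$ and $P(W(j)>0)\le1/2$ for $j=1,2$. So, in contrast to maxima, the margins of a multivariate record limit need not be univariate record limits. They do not even form a parametric family.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). Let $\Pi_n$ be the hitting scenario of $\X_1,\dotsc,\X_n$: two components are in the same block if their maxima are attained by the same observation. Let $B_n$ be the set of components in which $\X_n$ attains the maximum. Then $I_n=1$ iff $B_n\ne\emptyset$. By symmetry, $P(\Pi_n=\tau,B_n=B)=P(\Pi_n=\tau)/n$ for each block $B$ of a partition $\tau$. Thus $(\Pi_n,B_n)$ has property (a) conditionally on $I_n=1$, and (a) is preserved by mixtures and weak limits. In the proof of Theorem \ref{thm:functional}, draw this pair jointly with $\bR_k^*$ in place of $J_k$. Its limit $(\Pi,B)$ satisfies (a), and \eqref{eq:atom} is (b).

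(ii)$\Rightarrow$(i). We may assume $\bm\mu=\bm0$. Let $p_\tau:=P(\Pi=\tau)$, and let $|\tau|$ be the number of blocks of $\tau$. We first construct a rv $\X^\circ$ that produces the right partitions, and then a rv $\X$ with the right values and almost the same record times. Quantities belonging to $\X^\circ$ carry the superscript $\circ$.

\emph{Step 1: the partitions.} Cut $(0,\infty)$ into consecutive cycles. The $i$-th cycle consists of one interval of length $\sqrt i\,p_\tau/|\tau|$ for each $\tau$ with $p_\tau>0$. Let $\tau(\ell)$ be the partition attached in this way to $\ell>0$. Let $(L,B')$ have the distribution
\[
P(L\in\d\ell,B'=B)=c\,e^{-\ell}1_{\{B\in\tau(\ell)\}}\,\d\ell,
\]
where $c\in[1/d,1]$ is a normalizing constant. Then, for $\ell>0$,
\begin{equation}\label{eq:tails}
P(j\in B',L>\ell)=ce^{-\ell},\qquad P(L>\ell)\le de^{-\ell}.
\end{equation}
Given $(L,B')$, let $\W'$ have the conditional distribution of $\W$ given $(\Pi,B)=(\tau(L),B')$. Let $\omega$ be an independent uniform variable on $(0,1)$. We call $(L,B',\W',\omega)$ a \emph{mark} and work with an iid sequence of marks. Put $X^\circ(j):=L$ if $j\in B'$, and $X^\circ(j):=-L$ otherwise.

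By \eqref{eq:tails}, $\M_n^\circ-\log n$ is tight. Every event $E$ that is symmetric in the first $n$ marks satisfies $P(E\mid I_n^\circ=1)\le dP(E)$, since there are at most $d$ extremal observations. In particular, $L_n-\log n$ is tight given $I_n^\circ=1$.

Suppose that $\log n$ lies in the $\tau$-interval of cycle $i$, at distance at least $i^{1/4}$ from its ends. As $i\to\infty$, all components of $\M_n^\circ$ lie in this interval with probability tending to one. On that event $\Pi_n^\circ=\tau$, and each extremal observation attains the maximum exactly on its own set $B'$. Hence $n\pi_n^\circ=E|\Pi_n^\circ|\to|\tau|$. Moreover, given $I_n^\circ=1$, the set $B_n'$ is asymptotically uniform on the blocks of $\tau$. By (a), the distribution of $\W_n'$ given $I_n^\circ=1$ converges to that of $\W$ given $\Pi=\tau$. All of this is uniform in such $n$.

It follows that $m_n^\circ$ increases by $(p_\tau+o(1))\sqrt i$ while $\log n$ crosses the $\tau$-interval of cycle $i$, and that the excluded ends contribute $o(\sqrt i)$. In the range $m_n^\circ=k+O(\sqrt k)$ we have $i\asymp k^{2/3}$, so a whole cycle increases $m_n^\circ$ by only $o(\sigma_k^\circ)$. Given $\zeta$, let $(\tilde L,\tilde B,\tilde\W,\tilde\omega)$ be distributed as the $n$-th mark given $I_n^\circ=1$, where $n=\tilde n:=n^\circ(k+\sigma_k^\circ\zeta)$. Averaging over the cycles, we obtain as $k\to\infty$
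\begin{equation}\label{eq:marks}
(\zeta,\tilde\W)\toD(\zeta,\W),\qquad\tilde L=\log\tilde n+O_P(1),
\end{equation}
with $\W$ independent of $\zeta$.

\emph{Step 2: the values.} Put $\theta(u):=\int_1^u\d v/\sigma^\circ_{\lfloor v\rfloor}$. Then $\theta(k)=O(\sqrt k)$, and $\theta(k+t\sigma_k^\circ)-\theta(k)\to t$ by \eqref{eq:slow}. Define $\vartheta(\log n):=\theta(m_n^\circ)$, interpolate linearly, and put $\vartheta:=0$ on $(-\infty,0]$. This function is nondecreasing, and its slope at $\ell$ is $O(\ell^{-1/2})$. The functions
\[
h_j(\ell):=\beta_j\psi_{\gamma_j}(\vartheta(\ell))-e^{-\ell},\qquad\ell\in\R,
\]
are strictly increasing. With $L':=L-L^{1/4}-\omega$, define
\[
X(j):=\begin{cases}h_j(L),&j\in B',\\ h_j(L')-e^{\gamma_j\vartheta(L)}W'(j),&j\notin B'.\end{cases}
\]
Since $L$ and $\omega$ have densities, $\X$ has continuous margins.

Let $\tilde L'$ and $\tilde\X$ be computed from the mark in \eqref{eq:marks}. By the bound on the slope, both $\vartheta(\tilde L)-\theta(k)$ and $\vartheta(\tilde L')-\theta(k)$ tend to $\zeta$ in probability. Also $\exp(-\tilde L'-\gamma_j\theta(k))\to0$ in probability, as $\tilde L'$ is of order $k$. Now use the identity $\psi_\gamma(x)-\psi_\gamma(y)=e^{\gamma y}\psi_\gamma(x-y)$ and the fact that $\tilde\W$ vanishes on $\tilde B$. With $\bm a_k:=e^{\bm\gamma\theta(k)}$ and $\bm b_k:=\bm\beta\psi_{\bm\gamma}(\theta(k))$, we get
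\begin{equation}\label{eq:tilde}
(\tilde\X-\bm b_k)/\bm a_k\toD\bm\beta\psi_{\bm\gamma}(\zeta)-e^{\bm\gamma\zeta}\W.
\end{equation}

\emph{Step 3: comparison of the record times.} Put $y_n:=\log n-2\log\log n$ and fix $j$. Suppose that some $i\le n$ has $j\in B_i'$ and $L_i>y_n$, and that no $i\le n$ has $L_i'>y_n$. Then $M_n(j)$ and $M_n^\circ(j)$ are attained at the same index. By \eqref{eq:tails}, this fails with probability at most
\[
\exp(-c\log^2n)+d\log^2n\,\exp(-y_n^{1/4})=O(\log^{-2}n).
\]
By symmetry, $P(I_n\ne I_n^\circ)=O(1/(n\log^2n))$. Hence $K_n-K_n^\circ$ is bounded in $L^1$, and $m_n-m_n^\circ=O(1)$. Both counts satisfy Proposition \ref{prop:count} (iii), so the ratio of their variances tends to one. With \eqref{eq:slow} this gives $\sigma_k/\sigma_k^\circ\to1$. We may therefore replace $m_n,\sigma_k,I_n$ on the right-hand side of \eqref{eq:target} by $m_n^\circ,\sigma_k^\circ,I_n^\circ$, at a cost of $o(1/(n\sigma_k))$. Summing over $\mathcal W$ and letting $z\to\infty$ gives $\dTV(\bR_k^*,\tilde\X)\to0$. Theorem \ref{thm:tv} and \eqref{eq:tilde} complete the proof.
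\end{proof}

\subsection*{Records in a max-domain of attraction}

We finally return to the setting of \citet{dfz15}. Let $\bm U\in\mathcal D(\bm\eta)$ in $\R^d$. Their Theorem 4.1 states that $n\pi_n\to\lambda:=E(\|\bm\eta\|_D)$ and that, for $\bm x\le\bm0$,
\begin{equation}\label{eq:dfz}
P\big(n(\bm U_n-1)\le\bm x\mid I_n=1\big)\to\frac{E(\|\min(\bm x,\bm\eta)\|_D)-\|\bm x\|_D}{\lambda}.
\end{equation}

\begin{cor}\label{cor:doa}
Let $\bm U\in\mathcal D(\bm\eta)$ in $\R^d$, and put $\ell_k:=\log n(k)$.
\begin{enumerate}[(i)]
\item The ratio $\Var(K_n)/\log n$ has a limit $v\in(0,\infty)$ that depends only on the $D$-norm. With $c:=\sqrt v/\lambda$, we have $\ell_k\sim k/\lambda$ and
\[
(\log N(k)-\ell_k)/\sqrt{\ell_k}\toD c\,\zeta.
\]
\item Suppose that the generator satisfies $\bm Z>\bm0$ almost surely. Then $\bR_k$ can be linearly standardized to have a limit with non-degenerate margins iff the univariate records of each margin $F_j$ can. If the latter have the limits $\psi_{\gamma_j}(\zeta)$, then the limit of $\bR_k$ is $(\psi_{c\gamma_j}(\zeta))_{j=1}^d$, up to location and scale.
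\end{enumerate}
\end{cor}

\begin{proof}
(i) The point processes with points $(l/n,1/(n(1-\bm U_l)))$, $l\in\N$, converge to a Poisson process whose intensity is the product of Lebesgue measure and the exponent measure \citep[Proposition 3.21]{res87}. In the limit, the maximum up to time one is positive in every component, and no two points share their time or a positive value of a component. So the numbers of records in the time intervals $(1,\varrho]$ and $(\varrho^r,\varrho^{r+1}]$ are almost surely continuous functionals. Taking $n=\varrho^{i-1}$, we see that the record counts $(\xi_i,\xi_{i+r})$ of two epochs converge in distribution as $i\to\infty$. Their moments are bounded, so their covariances converge as well. By \eqref{eq:cov}, the limit $v$ exists, and it is positive by Proposition \ref{prop:count}. The remaining claims follow from Theorem \ref{thm:tv} and $n\pi_n\to\lambda$.

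(ii) Take $\bm Z$ independent of $\bm\eta$. By \eqref{eq:dfz},
\[
P\big(n(1-U_n(j))\ge y\mid I_n=1\big)\to\lambda^{-1}E\Big(\max_i|\eta(i)|Z(i)-yZ(j)\Big)_+,
\]
which tends to zero as $y\to\infty$. Also $P(n(1-U_n(j))\le y\mid I_n=1)\le y$. Put $E_k(j):=-\log(1-F_j(R_k(j)))$. By Theorem \ref{thm:tv}, $E_k(j)-\log N(k)$ is tight, so
\[
(\bm E_k-\ell_k)/\sqrt{\ell_k}\toD(c\zeta,\dotsc,c\zeta).
\]
Almost surely $R_k(j)=Q_j(E_k(j))$, where $Q_j(\ell):=F_j^{-1}(1-e^{-\ell})$. The $k$-th univariate record of $F_j$ is distributed as $Q_j(\Gamma_k)$, with $\Gamma_k$ a sum of $k$ iid standard exponential variables. Since $Q_j$ is monotone, either sequence has a non-degenerate limit iff the functions $t\mapsto Q_j(\ell+t\sqrt\ell)$, linearly standardized, converge weakly to a finite nonconstant function $g_j$. Here $\ell$ runs through $(\ell_k)$ in the first case and through $\N$ in the second, and the limits are $g_j(c\zeta)$ and $g_j(\zeta)$, respectively. The two conditions are equivalent because $\ell_{k+1}-\ell_k=O(1)$. Joint convergence follows from that of $\bm E_k$, and $\psi_\gamma(c\zeta)=c\,\psi_{c\gamma}(\zeta)$.
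\end{proof}

Part (ii) covers, for instance, the logistic model. There $\W=\bm0$, and the limit is completely dependent. Under asymptotic independence, the randomness of the limit can come entirely from $\W$.

\begin{exam}[Normal model]\upshape
Let $d\ge2$, and let $\X$ be normal with standard margins and a nonsingular correlation matrix $\Sigma$. Its components are asymptotically independent, so $\lambda=d$. Thus $\pi_n=d/n-o(1/n)$, which means that records in several components at once are negligible. Up to $o(1)$ in total variation, $\nu_n$ is the distribution of $\X_n$ given a record in a uniformly chosen component $j$. Given such a record, $X_n(j)/\sqrt{2\log n}\to1$ in probability, and $\X_n$ is $X_n(j)$ times the $j$-th column of $\Sigma$ plus an independent residual with a fixed distribution. Theorem \ref{thm:tv} yields
\[
\frac{\X_{N(k)}}{\sqrt{2k/d}}\toD\text{a uniformly chosen column of }\Sigma.
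\]
This is \eqref{eq:form} with $\bm\mu=\bm1$, $\bm\beta=\bm\gamma=\bm0$ and $\Pi$ the partition into singletons. The limit of the records determines the whole correlation matrix, whereas the limit of the maxima does not depend on it.
\end{exam}

\end{document}
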